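\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title[Prescribed $m$-term deviations]
{Prescribed $m$-term deviations\\ in Hilbert space: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Borodin and Kopeck\'a proved that every infinite dimensional Hilbert space has
a universal dictionary: one for which each strictly decreasing null sequence is
the sequence of $m$-term deviations of some element. They obtain this element
from the Schauder fixed point theorem. We write it down as an orthogonal series
and compute its deviations exactly, using only a count of terms and the
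Cauchy--Schwarz inequality. We also give short proofs of their dichotomy
theorem and of their theorem on rational deviations in the Hardy space.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a Hilbert space over the real or the complex numbers,
$|\cdot|$ and $\langle\cdot,\cdot\rangle$ are its norm and scalar product, and
$S(H)$ is its unit sphere. A set $D\subset S(H)$ with dense linear span is
called a {\it dictionary}. We write $\Sigma_m(D)$ for the set of linear
combinations of at most $m$ elements of $D$, with $\Sigma_0(D)=\{0\}$. The
{\it $m$-term deviations} of $x\in H$ are the numbers
$$
\sigma_m(x)=\dist(x,\Sigma_m(D)),\qquad m=0,1,2,\dots
$$
Following Borodin and Kopeck\'a~\cite{BK}, we call $D$ {\it universal} if each
strictly decreasing null sequence $\{d_m\}$ equals $\{\sigma_m(x)\}$ for some
$x\in H$.

The linear model for this notion is Bernstein's problem of prescribing the
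distances from an element to a chain of subspaces; see \cite{B,Kon,Sk} for
results in Banach spaces. In a Hilbert space that problem was solved by
Tyuremskikh~\cite{T}: it suffices to add up vectors of norms
$(d_n^2-d_{n+1}^2)^{1/2}$ taken from the successive orthogonal differences of
the chain.

The main theorem of~\cite{BK}, Theorem~3 there, provides a universal dictionary
in the separable infinite dimensional space, and hence in all larger ones. The
original proof is the only one we know of. It has three stages. Special bases
satisfying an angle estimate are constructed first. The angle estimate then
gives upper and lower bounds for $\sigma_m(x)$, which are close but do not
coincide. Finally, the discrepancy is removed by perturbing all the
coefficients of $x$ at once and applying the Schauder theorem on a compact
subset of $c_0$, a device due to Pekarski\u{\i}~\cite{Pek}. The easier
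construction in \cite[Section~5]{BK} uses a separate orthogonal summand for each
sequence $\{d_m\}$, so it needs a non-separable space.

In Theorem~\ref{universal} we prove this result directly. The layout of the
dictionary comes from~\cite{BK}: each vector of a countable family is given its
own block of auxiliary coordinates, and the size of the block sets the number
of terms spent on that vector. Our blocks are rescaled versions of theirs. The
idea of placing the summands of $x$ far out, depending on the gaps
$d_n-d_{n+1}$, is also theirs.

What is new is an exact lower bound. An approximant with $n+1$ terms either
spends all of them on one complete block, and then its error is at least
$d_{n+1}$, or it completes only smaller blocks. In the second case we compare
its error with the {\it preceding} number $d_n$. The comparison loses a little,
but the gap $d_n-d_{n+1}$ absorbs the loss. No discrepancy is left, so no fixed
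point is needed. The angle estimate is not needed either: it is replaced by
reading off one coordinate. The same argument covers separable and
non-separable spaces, and sequences that reach zero.

In Theorems~\ref{dichotomy} and~\ref{rational} we add short proofs of two other
results of~\cite{BK}, the dichotomy for the rate of decay of $\sigma_m(x)$ and
the non-universality of linear fractional functions in $H^2$. The three
sections below are independent, and none of them uses a result of~\cite{BK}.

\section{Universal dictionary}

\begin{theorem}\label{universal}
Every infinite dimensional Hilbert space $H$ has a dictionary $D$ with the
following property. Let $d_0\ge d_1\ge\dots$ tend to zero, and let
$d_n>d_{n+1}$ whenever $d_n>0$. Then some $x\in H$ satisfies $\sigma_m(x)=d_m$
for all $m\ge0$.
\end{theorem}

\begin{proof}
1. {\it The dictionary.} Split $H$ into orthogonal infinite dimensional closed
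subspaces,
$$
H=Z\oplus X_0\oplus X_1\oplus\dots,
$$
with all $X_n$ separable, and put $Y_n=X_0\oplus\dots\oplus X_n$. In each $Y_n$
take a countable dense set of non-zero vectors and give them the label $n$.
List all the labelled vectors in one sequence and rescale them. This produces
vectors $s_j$ with labels $n(j)\ge0$ such that
$$
s_j\in Y_{n(j)},\qquad |s_j|=2^{-j},\qquad j=1,2,\dots,
$$
and the scalar multiples of the vectors with label $n$ are dense in $Y_n$.

Let $B$ be an orthonormal basis of $Z$. Choose pairwise disjoint sets
$B_j\subset B$ with $\#B_j=n(j)$, and define
$$
g_j=s_j+\sum_{b\in B_j}b,\qquad D=B\cup\{g_j/|g_j|:\,j\in\NN\}.
$$
Then $s_j\in\Sigma_{n(j)+1}(D)$, and therefore
\begin{equation}\label{dense}
Y_n\subset\overline{\Sigma_{n+1}(D)},\qquad n\ge0.
\end{equation}
As $B\subset D$, this also shows that $D$ is a dictionary.

2. {\it The element.} By homogeneity we may assume that $d_0\le1$. For the
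indices $n$ with $d_n>0$, choose positive integers $k_0<k_1<\dots$ such that
$$
2^{-k_n}\le d_n-d_{n+1},
$$
and then, using $\dim X_n=\infty$, vectors
$$
x_n\in X_n,\qquad x_n\perp s_1,\dots,s_{k_n},\qquad |x_n|^2=d_n^2-d_{n+1}^2.
$$
If $d_n=0$, let $x_n=0$. Put
$$
x=\sum_{i\ge0}x_i,\qquad r_n=\sum_{i\ge n}x_i.
$$
We have $|r_n|=d_n$. Thus $\sigma_0(x)=d_0$, and since $x-r_{n+1}\in Y_n$, the
inclusion (\ref{dense}) gives $\sigma_{n+1}(x)\le d_{n+1}$ for all $n\ge0$.

3. {\it The lower bound.} Suppose that $|x-y|<d_{n+1}$ for some $n\ge0$ and
some $y\in\Sigma_{n+1}(D)$; in particular, $d_n>0$. Write
$$
y=\sum_{j\in J}\lambda_jg_j+\sum_{b\in A}\mu_bb,
\qquad A\subset B,\quad \#J+\#A\le n+1.
$$
We claim that
\begin{equation}\label{coeff}
|\lambda_j|\le1\quad\mbox{for every $j\in J$ with $n(j)\ge n$.}
\end{equation}
Fix such a $j$. If $B_j\subset A$, then $g_j$ and $B_j$ already account for
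$n(j)+1\ge n+1$ terms, which forces $J=\{j\}$ and $n(j)=n$. Then
$y\in Z\oplus Y_n$, and this is impossible because
$\dist(x,Z\oplus Y_n)=d_{n+1}$. So there is $b\in B_j\setminus A$. For this $b$
we have $\langle y,b\rangle=\lambda_j$ and $\langle x,b\rangle=0$, whence
$|\lambda_j|\le|x-y|\le1$.

The vector $r_n$ is orthogonal to $Z$, to every $s_j$ with $n(j)<n$, and to
$s_1,\dots,s_{k_n}$. Only the indices $j\in J$ with $n(j)\ge n$ and $j>k_n$ can
therefore contribute to $\langle y,r_n\rangle$, and by (\ref{coeff})
$$
|\langle y,r_n\rangle|\le\sum_{j>k_n}|s_j|\,|r_n|=2^{-k_n}d_n
\le(d_n-d_{n+1})d_n.
$$
Since $\langle x,r_n\rangle=d_n^2$, we get
$$
|x-y|\ge\frac{|\langle x-y,r_n\rangle|}{d_n}\ge d_n-(d_n-d_{n+1})=d_{n+1},
$$
a contradiction. Hence $\sigma_{n+1}(x)=d_{n+1}$ for all $n\ge0$.
\end{proof}

\section{Dichotomy}

As in~\cite{BK}, let
$$
D_k=\Sigma_k(D)\cap S(H),\qquad
\rho(D_k)=\inf_{v\in S(H)}\,\sup_{g\in D_k}|\langle v,g\rangle|.
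$$
The next statement is \cite[Theorem~1]{BK}. It can also be deduced from the
Banach space results of Almira and Oikhberg \cite[Sections~3 and~4]{AO}, which
rely on a theorem of Brudnyi. Part (i) is the iteration used in both papers.
For part (ii) we use the classical gliding hump, with the choice of signs and
the weights $3^{-j}$ found in Sokal's proof of the uniform boundedness
theorem~\cite{So}. This avoids the weak compactness and the passage to an
orthonormal sequence in~\cite{BK}.

\begin{theorem}\label{dichotomy}
The following holds for every dictionary $D$ in $H$.
\begin{enumerate}
\item[(i)] If $\rho(D_k)>0$ for some $k$, then
$\sigma_m(x)\le(1-\rho(D_k)^2)^{\lfloor m/k\rfloor/2}|x|$ for all $x\in H$ and
$m\ge0$.
\item[(ii)] If all $\rho(D_k)$ vanish and $\alpha_m\to0$, then some $x\in H$
satisfies $\sigma_m(x)\ge\alpha_m$ for all $m\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
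(i) Put $q=(1-\rho(D_k)^2)^{1/2}$. For every $v\in H$,
$$
\sigma_k(v)^2=|v|^2-\sup_{g\in D_k}|\langle v,g\rangle|^2\le q^2|v|^2.
$$
Taking $v=x-y$ with $y\in\Sigma_m(D)$ gives $\sigma_{m+k}(x)\le q\sigma_m(x)$,
and (i) follows by iteration.

(ii) By homogeneity assume that all $\alpha_m\le1$. Choose integers
$0=m_0<m_1<\dots$ such that $\alpha_m\le3^{-j}$ for $m\ge m_j$. By the
hypothesis there are unit vectors $v_0,v_1,\dots$ with
$$
|\langle y,v_j\rangle|\le3^{-j}|y|/6\quad\mbox{for all }y\in\Sigma_{m_{j+1}}(D).
$$
Changing their signs one after another, we arrange that
$\Re\langle\sum_{i<j}3^{-i}v_i,v_j\rangle\ge0$ for all $j$. Let
$x=4\sum_{i\ge0}3^{-i}v_i$. Then $|x|\le6$ and
$$
\Re\langle x,v_j\rangle\ge4\Big(3^{-j}-\sum_{i>j}3^{-i}\Big)=2\cdot3^{-j}.
$$
Let $m_j\le m<m_{j+1}$, and let $y$ be the orthogonal projection of $x$ onto
the span of at most $m$ elements of $D$. Then $|y|\le6$, so
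$$
|x-y|\ge|\langle x-y,v_j\rangle|\ge2\cdot3^{-j}-3^{-j}\ge\alpha_m.
$$
Thus $\sigma_m(x)\ge\alpha_m$.
\end{proof}

\section{Rational deviations}

Let $H$ be the Hardy space $H^2(\Pi_+)$ of the upper half-plane, with the norm
$\|\cdot\|$ and the scalar product of $L_2(\R)$. Its normalized linear
fractional functions form the dictionary
$$
D=\{e^{i\theta}\varphi_w:\,w\in\Pi_+,\ \theta\in\R\},\qquad
\varphi_w(z)=\frac{\sqrt{\Im w/\pi}}{z-\bar w}.
$$
By the Cauchy formula,
\begin{equation}\label{cauchy}
|\langle f,\varphi_w\rangle|=2\sqrt{\pi\Im w}\,|f(w)|,\qquad f\in H.
\end{equation}
The following statement contains \cite[Theorem~2]{BK}, where the constant is
$10^{-2}$. The case analysis of that paper disappears when two fractions are
orthonormalized in the classical manner of Takenaka and Malmquist.

\begin{theorem}\label{rational}
Every $h\in D_2$ satisfies $\sup_{g\in D}|\langle h,g\rangle|\ge1/5$.
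Consequently, the dictionary $D$ is not universal.
\end{theorem}

\begin{proof}
Denote the supremum by $M$. We have $h\in L=\spn\{\varphi_a,\varphi_b\}$ for
some $a\ne b$ with $\alpha=\Im a\le\beta=\Im b$. The function
$$
u(z)=\frac{z-a}{z-\bar a}\,\varphi_b(z)
$$
belongs to $L$ by partial fractions. It has norm one, and it is orthogonal to
$\varphi_a$ by (\ref{cauchy}). Hence $h=\lambda\varphi_a+\mu u$, where
$|\lambda|^2+|\mu|^2=1$ and $|\lambda|\le M$. For $w=b+3i\beta$, formula
(\ref{cauchy}) gives
$$
|\langle u,\varphi_w\rangle|=\frac45\left|\frac{w-a}{w-\bar a}\right|
\ge\frac45\left(1-\frac{2\alpha}{4\beta+\alpha}\right)\ge\frac{12}{25}.
$$
Therefore $\frac{12}{25}|\mu|\le|\langle h,\varphi_w\rangle|+|\lambda|\le2M$,
and $1\le M^2+(25M/6)^2\le25M^2$.

Now let $\|f\|=1$. For every $y\in\Sigma_2(D)$ we obtain
$$
\sqrt{1-\sigma_1(f)^2}=\sup_{g\in D}|\langle f,g\rangle|
\ge\frac{\|y\|}5-\|f-y\|\ge\frac{1-6\|f-y\|}5.
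$$
So $5\sqrt{1-\sigma_1(f)^2}+6\sigma_2(f)\ge1$. In particular, no sequence of
deviations begins with $1$, $0.99$, $0.01$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AO}
J.~M. Almira and T. Oikhberg,
{\it Approximation schemes satisfying Shapiro's Theorem},
J. Approx. Theory {\bf 164} (2012), 534--571; arXiv:1003.3411.

\bibitem{B}
P.~A. Borodin,
{\it On the existence of an element with given deviations from an expanding
system of subspaces},
Math. Notes {\bf 80} (2006), 621--630.

\bibitem{BK}
P.~A. Borodin and E. Kopeck\'a,
{\it Sequences of $m$-term deviations in Hilbert space},
arXiv preprint, August 2021. The numbering cited here is that of this version.

\bibitem{Kon}
S.~V. Konyagin,
{\it Deviation of elements of a Banach space from a system of subspaces},
Proc. Steklov Inst. Math. {\bf 284} (2014), 204--207.

\bibitem{Pek}
A.~A. Pekarski\u{\i},
{\it Existence of a function with given best uniform rational approximations},
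Izv. Akad. Nauk Belarusi Ser. Fiz.-Mat. Nauk (1994), no.~1, 23--26 (in Russian).

\bibitem{Sk}
Yu.~A. Skvortsov,
{\it On the existence of an element with given deviations from an expanding
system of subspaces},
Math. Notes {\bf 114} (2023), 949--956.

\bibitem{So}
A.~D. Sokal,
{\it A really simple elementary proof of the uniform boundedness theorem},
Amer. Math. Monthly {\bf 118} (2011), 450--452; arXiv:1005.1585.

\bibitem{T}
I.~S. Tyuremskikh,
{\it The $B$-property of Hilbert spaces},
Uch. Zap. Kalinin. Gos. Ped. Inst. {\bf 39} (1964), 53--64 (in Russian).

\end{thebibliography}

\end{document}
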